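\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title{The Scaling Limit of the Betti Numbers of Preferential Attachment Clique Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Siu, Samorodnitsky, Yu and He found the expected Betti numbers of preferential attachment clique complexes up to constant factors. Siu then conjectured that the Betti numbers, divided by their means, converge to power-law distributions. We prove the convergence and disprove the power law. At every dimension $q\ge2$ where the mean is unbounded, the rescaled Betti number converges almost surely, and with all moments, to an explicit positive random variable. This gives the exact asymptotics of the mean. The tail of the limit decays at least exponentially, and we determine its logarithm up to constant factors. We also obtain an almost sure rate of convergence and, for a range of parameters, a central limit theorem.
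\end{abstract}

\section{Introduction}

Many large networks have a few nodes of very high degree, and preferential attachment \cite{BA} is the standard mechanism for producing such hubs. The hubs also shape the higher-order connectivity of the network. One way to measure this is to fill in each clique with a simplex and count the independent $q$-dimensional holes of the resulting \emph{clique complex}. This count is the \emph{Betti number} $\beta_q$.

For the affine preferential attachment graph with $T$ nodes and for $q\ge2$, Siu, Samorodnitsky, Yu and He \cite{SSYH} identified an exponent $\alpha$, recalled in \eqref{eq:parameters}, that governs the mean. They showed that $E\beta_q$ is $\Theta(T^{1-\alpha})$ if $\alpha<1$, is $\Theta(\log T)$ if $\alpha=1$, and is $O(1)$ if $\alpha>1$. They asked for sharper estimates and for information on the distribution. Siu \cite{Siu} proved that for $\alpha\le1$ and any $\omega(T)\to\infty$, the Betti number is within a factor $\omega(T)$ of its mean with probability tending to one. On the basis of simulations, he conjectured that $\beta_q/E\beta_q$ converges in distribution and that the limit is a power law. These are the strongest earlier results on the question that we know of.

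In this paper we settle both parts of the conjecture. For every $\alpha\le 1$ we show that
\[
\frac{\beta_q}{\sum_{t\le T}t^{-\alpha}}\longrightarrow W
\quad\text{almost surely and in every }L^p,\ p<\infty,
\]
where $W$ is an explicit positive series in the limiting rescaled degrees, and that
\[
-\log P(W>x)=\Theta(x^{1/\alpha})\qquad(x\to\infty).
\]
So the limit exists and is not deterministic, but it is never a power law. For $\alpha>1$ we show that $E\beta_q$ tends to a positive constant.

\paragraph{Scale-Free Networks}
The limiting rescaled degrees of preferential attachment graphs are well understood; see \cite{PRR,Sen}. Garavaglia and Stegehuis \cite{GS} found the orders of magnitude of expected subgraph counts. Das and Ghosh \cite{DG} determined the growth of the number of common neighbors of two fixed nodes. Our main term is a sum of similar quantities over an infinite random family of sets of nodes. Recently, Dey and Terlov \cite{DT} obtained the limit laws of the triangle count, using the same urn representation as we do.

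\paragraph{Comparison with Other Random Simplicial Complexes}
Central limit theorems with deterministic centering are known for the Betti numbers of Erd\H{o}s--R\'enyi clique complexes and random geometric complexes in suitable regimes \cite{KM}. In our model the Betti number remains random at first order, because the early nodes have a lasting influence. Gaussian fluctuations appear in Theorem~\ref{thm:fluct} after the random leading term is subtracted.

\paragraph{Dominating Cycles and Proof Synopsis}
Take $q=2$. It was observed in \cite{SSYH} that most holes are created by a new node that attaches to all four corners of a square without diagonals. We show that the first such node for each square, and all nodes with more complicated neighborhoods, can be neglected. Each remaining node that attaches to a square raises $\beta_2$ by exactly one. A given square attracts node $t$ with probability roughly proportional to $t^{-\alpha}$ times the product of the limiting degrees of its corners. There are infinitely many squares, but these products are summable, and their sum gives $W$.

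\paragraph{Proof Techniques}
We take from \cite{SSYH} the Mayer--Vietoris formula for the effect of one new node, and the use of the Gal--Kahle lemma on small cycles \cite{Gal,Kahle}. The lower bound in \cite{SSYH} follows one fixed sphere, which loses a constant factor. Here we follow all spheres at once. The price is one lost node per sphere, and we control the total loss by a fractional moment estimate. For the tail of $W$, we split each sphere into triangles and $4$-cycles, and bound these by a sum whose high moments can be estimated on dyadic time intervals. All probabilistic estimates use the P\'olya urn representation of Berger, Borgs, Chayes and Saberi \cite{BBCS}.

\paragraph{Paper Outline}
Section~\ref{sec:main} states the results and Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:decomp} reduces the Betti number to a count. Sections~\ref{sec:limit}--\ref{sec:bounded} prove the results in the order stated, and Section~\ref{sec:future} lists open questions.

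\section{Basic Definitions and Main Results}\label{sec:main}

Throughout, $q\ge2$ and $m\ge2q$ are integers and $-m<\delta<0$. These are the hypotheses of the main theorem of \cite{SSYH}. Write $[n]=\{1,\dots,n\}$ and
\begin{equation}\label{eq:parameters}
a=m+\delta,\qquad \theta=2m+\delta,\qquad \chi=\frac a\theta\in\Big(0,\frac12\Big),\qquad \alpha=2q\chi,\qquad h_T=\sum_{t=1}^Tt^{-\alpha}.
\end{equation}
The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $q,m,\delta$ and on any subscripts shown. The $L^p$ norm is $\|\cdot\|_p$, and $p$ is always a positive integer.

\paragraph{Preferential Attachment Clique Complexes}

\begin{definition}[Preferential Attachment Graph]
The multigraph $G(2,\delta,m)$ consists of $m$ edges from node $2$ to node $1$. For $t\ge3$, we obtain $G(t,\delta,m)$ from $G(t-1,\delta,m)$ by letting a new node $t$ send $m$ edges, one after another, into $[t-1]$. Each edge picks $v$ with probability proportional to $\delta$ plus the degree of $v$ at that moment.
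\end{definition}

Let $X^{(T)}$ be the simplicial complex whose simplices are the sets of pairwise adjacent nodes of $G(T,\delta,m)$. Let $X=\bigcup_TX^{(T)}$, and let $X[A]$ be the subcomplex induced on a set $A$ of nodes. Homology has coefficients in an arbitrary fixed field, and $\beta_q=\dim H_q$. The field $\mathbb Q$ gives the ranks of the integral homology groups.

The \emph{octahedral sphere} $S^j$ is the clique complex of the graph on $j+1$ pairs of vertices in which two vertices are adjacent exactly when they lie in different pairs. It triangulates the $j$-sphere. Put
\[
\cS=\{A\subset\mathbb N: X[A]\text{ is isomorphic to }S^{q-1}\}.
\]
Every member of $\cS$ has $2q$ nodes.

\paragraph{The Limit}
Let $d_v(T)$ be the degree of $v$ in $G(T,\delta,m)$. The limit
\begin{equation}\label{eq:xi}
\xi_v=\lim_{T\to\infty}\frac{d_v(T)}{\theta\,T^{1-\chi}}
\end{equation}
exists in $(0,\infty)$ almost surely (Lemma~\ref{lem:weights}). Write $\xi_A=\prod_{v\in A}\xi_v$ and define
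\begin{equation}\label{eq:W}
W=\lambda\sum_{A\in\cS}\xi_A,\qquad \lambda=\frac{m!}{(m-2q)!}.
\end{equation}

\paragraph{Main Results}

\begin{theorem}[Scaling Limit]\label{thm:limit}
Suppose $\alpha\le1$. Then $0<W<\infty$ almost surely, and
\[
\beta_q(X^{(T)})/h_T\longrightarrow W
\]
almost surely and in $L^p$ for every $p$. In particular $0<EW<\infty$,
\[
E\beta_q(X^{(T)})\sim
\begin{cases}
\dfrac{EW}{1-2q\chi}\,T^{1-2q\chi}&\text{if }2q\chi<1,\\[2ex]
EW\cdot\log T&\text{if }2q\chi=1,
\end{cases}
\]
and $\beta_q(X^{(T)})/E\beta_q(X^{(T)})\to W/EW$ almost surely.
\end{theorem}

\begin{theorem}[Tail of the Limit]\label{thm:tail}
Suppose $\alpha\le1$. Then $cp^\alpha\le\|W\|_p\le Cp^\alpha$ for every $p$. For all sufficiently large $x$,
\[
\exp(-Cx^{1/\alpha})\le P(W>x)\le\exp(-cx^{1/\alpha}).
\]
\end{theorem}

For example, the parameters $m=7$, $\delta=-5$, $q=2$ simulated in \cite{SSYH} give $\alpha=8/9$. Then $\beta_2\sim9WT^{1/9}$ and $P(W>x)=\exp(-\Theta(x^{9/8}))$.

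To describe the error in Theorem~\ref{thm:limit}, put
\[
\rho=\max\left\{\frac{1-(2q-2)\chi}{1-\chi},\ 1-\frac{\chi}{1-\alpha}\right\}\in(0,1),
\]
where the second entry is omitted if $\alpha=1$.

\begin{theorem}[Fluctuations]\label{thm:fluct}
Suppose $\alpha\le1$.
\begin{enumerate}
\item For every $r>\max\{\rho,1/2\}$, almost surely $\beta_q(X^{(T)})=Wh_T+o(h_T^r)$.
\item Suppose $\rho<1/2$, or equivalently $\chi>\max\{\frac1{4q-5},\frac1{2q+2}\}$. Then
\[
\left(W,\ \frac{\beta_q(X^{(T)})-Wh_T}{\sqrt{Wh_T}}\right)\longrightarrow(W,\mathcal N)
\]
in distribution, where $\mathcal N$ is standard normal and independent of $W$.
\end{enumerate}
\end{theorem}

The range of $\chi$ in the second part is empty for $q=2$. For every $q\ge3$ it is an interval that contains the critical value $1/(2q)$. Our last result sharpens the $O(1)$ case of \cite{SSYH}.

\begin{proposition}\label{prop:bounded}
Suppose $\alpha>1$. Then $\beta_q(X^{(T)})$ is almost surely constant for large $T$, and it converges in every $L^p$. Its expectation tends to a limit in $(0,\infty)$.
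\end{proposition}

\section{Preliminaries}\label{sec:prelim}

\subsection{The P\'olya Urn Representation}

Put $\sigma_v=\theta v-2m$. Let $\psi_1=1$, and let $\psi_v\sim\mathrm{Beta}(a,\sigma_v-a)$, $v\ge2$, be independent. Write $\psi=(\psi_v)_{v\ge1}$. For $1\le v\le n$ and $A\subseteq[n]$, define
\[
R_{v,n}=\prod_{j=v+1}^n(1-\psi_j),\qquad \pi_{v,n}=\psi_vR_{v,n},\qquad \pi_{A,n}=\prod_{v\in A}\pi_{v,n}.
\]
The numbers $\pi_{1,n},\dots,\pi_{n,n}$ are almost surely positive and sum to $1$.

\begin{proposition}[{\cite{BBCS}; Theorem 5.10 of \cite{vdH}}]\label{prop:urn}
Given $\psi$, let $e(t,i)$, for $t\ge2$ and $i\in[m]$, be independent with
\[
P(e(t,i)=v\mid\psi)=\pi_{v,t-1},\qquad v\in[t-1].
\]
Then the multigraph with one edge from $t$ to $e(t,i)$ for each $2\le t\le T$ and $i\in[m]$ has the law of $G(T,\delta,m)$.
\end{proposition}

The graph at time $T$ determines all earlier ones, so this constructs the whole process. We use this construction from now on. Let $N(t)=\{e(t,i):i\in[m]\}$, with $N(1)=\emptyset$, and say that $t$ \emph{covers} $A$ if $A\subseteq N(t)$. Let $\cG_t$ be the $\sigma$-field generated by all $\psi_s$ and $e(s,i)$ with $s\le t$. Let $\cF_t$ be generated by $\cG_t$ and the whole sequence $\psi$. We record three consequences of the construction.

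\begin{itemize}
\item[(U1)] The sequence $(\psi_j)_{j\ge t}$ is independent of the $\sigma$-field generated by $\cG_{t-1}$ and $e(t,1),\dots,e(t,m)$.
\item[(U2)] If $A\subseteq[t-1]$ has $k\le m$ elements, then
\[
\frac{m!}{(m-k)!}\,\pi_{A,t-1}\Big(1-\sum_{v\in A}\pi_{v,t-1}\Big)^{m-k}
\le P(t\text{ covers }A\mid\cF_{t-1})\le\frac{m!}{(m-k)!}\,\pi_{A,t-1}.
\]
The left side is the probability that each node of $A$ is chosen exactly once. The right side is a union bound.
\item[(U3)] For $2\le k\le q+1$, the complex $X^{(2k)}$ is isomorphic to $S^{k-1}$ with positive probability. Indeed, join distinct $u,v\in[2k]$ unless $|u-v|=k$. Each node $v\ge2$ then has between $1$ and $2k-2\le m$ earlier neighbors, so this graph can occur.
\end{itemize}

Moment formulas of the following kind are standard; see \cite{GS,Sen,DT}. We give a proof because Theorem~\ref{thm:tail} requires constants that do not depend on $p$.

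\begin{lemma}\label{lem:weights}
Let $\kappa=(a+1)/a$.
\begin{enumerate}
\item $E\psi_v^p\le p!\,(\kappa/v)^p$. In particular, $\|\psi_v\|_p\le\kappa p/v$.
\item $\|R_{n,t}\|_p\le C((n+p)/t)^\chi$ for $1\le n\le t$.
\item The limit $\Xi_n=\lim_{t}t^\chi R_{n,t}$ exists in $(0,\infty)$ almost surely and is independent of $\cG_n$. For positive integers $p$ and $k$,
\[
c(n+p)^\chi\le\|\Xi_n\|_p\le C(n+p)^\chi,\qquad \|n^{-k\chi}\Xi_n^k-1\|_2\le C_kn^{-1/2}.
\]
\item The limit \eqref{eq:xi} exists almost surely, and $\xi_v=\psi_v\Xi_v=\lim_tt^\chi\pi_{v,t}$. Moreover, $\pi_{v,n}=\xi_v/\Xi_n$ and $\Xi_n=\sum_{v\le n}\xi_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\ge2$ we have $E\psi_v^p=\prod_{i=0}^{p-1}(a+i)/(\sigma_v+i)$. The first claim follows from $\sigma_v\ge av$ and $a+i\le(a+1)(i+1)$. It is trivial for $v=1$.

Put $g(x)=\Gamma(x)/\Gamma(x-\chi)$ and $x_{n,i}=(\sigma_{n+1}+i)/\theta$. We have $g(x)/g(x+1)=(x-\chi)/x$ and $E(1-\psi_j)^p=\prod_{i=0}^{p-1}(\sigma_j-a+i)/(\sigma_j+i)$. Multiplying over $j$ gives
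\begin{equation}\label{eq:gamma}
ER_{n,t}^p=\prod_{i=0}^{p-1}\frac{g(x_{n,i})}{g(x_{t,i})}.
\end{equation}
On $[2\chi,\infty)$ the function $g$ is positive and continuous, and $g(x)=x^\chi(1+O(1/x))$. Also $x_{n,i}\ge2\chi$ and $c(n+i)\le x_{n,i}\le C(n+i)$. Hence $c(n+i)^\chi\le g(x_{n,i})\le C(n+i)^\chi$, which gives the second claim.

By \eqref{eq:gamma}, the process $g(x_{t,0})R_{n,t}$, $t\ge n$, is a positive martingale bounded in every $L^p$. So $\Xi_n$ exists and
\begin{equation}\label{eq:Ximoments}
E\Xi_n^p=\prod_{i=0}^{p-1}g(x_{n,i}).
\end{equation}
Up to a null set, $\{\Xi_n>0\}$ is a tail event of $\psi$. It has positive probability, and hence probability one. Independence from $\cG_n$ follows from (U1). The geometric mean of $n,\dots,n+p-1$ lies between $\max\{n,p/e\}$ and $n+p$, which gives the bounds on $\|\Xi_n\|_p$. For fixed $k$, \eqref{eq:Ximoments} gives $E\Xi_n^k=n^{k\chi}(1+O(1/n))$. Using this with $k$ and $2k$ completes the third claim.

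Finally, $t^\chi\pi_{v,t}\to\psi_v\Xi_v>0$. Given $\psi$, the number of edges into $v$ up to time $T$ is a sum of independent indicators with total mean $m\sum_{v<t\le T}\pi_{v,t-1}\sim\theta\psi_v\Xi_vT^{1-\chi}$, because $1-\chi=m/\theta$. The strong law of large numbers gives $\xi_v=\psi_v\Xi_v$. The remaining identities follow from $\Xi_v=R_{v,n}\Xi_n$ and $\sum_{v\le n}\pi_{v,n}=1$.
\end{proof}

Since $\psi_v$ is independent of $R_{v,n}$ and of $\Xi_v$, the lemma implies
\begin{equation}\label{eq:fixedp}
\|\pi_{v,n}\|_p\le C_p\,v^{\chi-1}n^{-\chi},\qquad \|\xi_v\|_p\le C_p\,v^{\chi-1}.
\end{equation}

\subsection{A Martingale Inequality}

We use the usual exponential supermartingale bound in the following form.

\begin{lemma}\label{lem:exp}
Let $(\mathcal H_t)$ be a filtration, and let $t$ range over a finite interval of integers. Suppose $y_t\ge0$ is $\mathcal H_t$-measurable, $z_t\ge0$ is $\mathcal H_{t-1}$-measurable, and $E[e^{y_t}\mid\mathcal H_{t-1}]\le1+z_t$. Then $\|\sum_ty_t\|_p\le\|\sum_tz_t\|_p+p$.
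\end{lemma}

\begin{proof}
Let $D=\sum_t(y_t-z_t)$. Since $1+z\le e^z$, successive conditioning gives $Ee^D\le1$. Since $\max\{D,0\}^p\le p^pe^D$, we get $\|\max\{D,0\}\|_p\le p$.
\end{proof}

\subsection{Minimal Clique Cycles}

The next lemma is due to Gal \cite{Gal} and Kahle \cite{Kahle}. We include a short proof that works over any field. Here $S^{-1}$ is the empty complex and $\tilde H$ is reduced homology.

\begin{lemma}\label{lem:minimal}
Let $j\ge-1$. If a clique complex $Y$ has at most $2j+2$ vertices and $\tilde H_j(Y)\ne0$, then $Y$ is isomorphic to $S^j$.
\end{lemma}

\begin{proof}
We induct on the number of vertices, the empty complex being clear. Let $Y$ be nonempty. Every vertex has a non-neighbor, since otherwise $Y$ is a cone. Suppose some vertex $v$ has two non-neighbors. Then its link $L$ has at most $2j-1$ vertices and $Y-v$ has at most $2j+1$. Both are clique complexes. By induction, both ends of the exact Mayer--Vietoris sequence
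\[
\tilde H_j(Y-v)\to\tilde H_j(Y)\to\tilde H_{j-1}(L)
\]
vanish, a contradiction. So every vertex has exactly one non-neighbor. Thus $Y$ is an octahedral sphere, and its dimension must be $j$.
\end{proof}

\section{A Decomposition Result}\label{sec:decomp}

Call a nonempty finite set $A$ of nodes a \emph{core} if every node of $A$ has at least two distinct neighbors in $A$. A finite union of cores is a core. Every member of $\cS$ is a core, because $2q-2\ge2$. For $t\ge2$ define
\begin{align*}
\Delta_t&=\beta_q(X^{(t)})-\beta_q(X^{(t-1)}),\\
I_t&=\#\{A\in\cS: t\text{ covers }A\},\\
J_t&=\one[t\text{ covers a core with at least }2q\text{ nodes}],\\
B_t&=\one[t\text{ covers a core with more than }2q\text{ nodes}],
\end{align*}
and let $K_T$ be the number of members of $\cS$ that are covered by some node $t\le T$. Sums over $t\le T$ of these quantities start at $t=2$. Note that $I_t\le2^m$, and that $I_t\ge2$ implies $B_t=1$.

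\begin{proposition}\label{prop:decomp}
We have $|\Delta_t|\le2^mJ_t$ and
\[
\Big|\beta_q(X^{(T)})-\sum_{t\le T}I_t\Big|\le K_T+2^{m+1}\sum_{t\le T}B_t.
\]
\end{proposition}

\begin{proof}
The complex $X^{(t)}$ is obtained from $X^{(t-1)}$ by attaching a cone over $L=X[N(t)]$. Let $f_j:H_j(L)\to H_j(X^{(t-1)})$ be induced by inclusion. As in \cite{SSYH}, the Mayer--Vietoris sequence
\[
H_q(L)\xrightarrow{f_q}H_q(X^{(t-1)})\to H_q(X^{(t)})\to H_{q-1}(L)\xrightarrow{f_{q-1}}H_{q-1}(X^{(t-1)})
\]
gives
\begin{equation}\label{eq:MV}
\Delta_t=\dim\ker f_{q-1}-\operatorname{rank}f_q.
\end{equation}
Since $L$ has fewer than $2^m$ simplices, $|\Delta_t|\le2^m$ and $|\Delta_t-I_t|\le2^{m+1}$.

Repeatedly delete from $L$ a vertex with at most one remaining neighbor, until no such vertex is left. The final vertex set $A$ is empty or a core, and it contains every core covered by $t$. Each step removes an isolated vertex or a pendant edge. Hence the inclusion $X[A]\subseteq L$ induces isomorphisms on $H_{q-1}$ and $H_q$.

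If $J_t=0$, then $|A|<2q$. Both groups vanish by Lemma~\ref{lem:minimal}, so $\Delta_t=0$. This proves the first claim.

Now suppose $B_t=0$. Then $|A|\le2q$, so $I_t=\one[A\in\cS]$, and $H_q(L)=0$ by Lemma~\ref{lem:minimal}. There are three cases.
\begin{itemize}
\item If $A\notin\cS$, then $H_{q-1}(L)=0$ by Lemma~\ref{lem:minimal}, so $\Delta_t=0=I_t$.
\item If $A\in\cS$ and some $s<t$ covers $A$, then $X[A]$ lies in the cone $X[A\cup\{s\}]\subseteq X^{(t-1)}$. So $f_{q-1}$ vanishes on the one-dimensional space $H_{q-1}(L)$, and $\Delta_t=1=I_t$.
\item If $A\in\cS$ and $t$ is the first node to cover $A$, then $\Delta_t\in\{0,1\}$ and $I_t=1$.
\end{itemize}
The last case occurs for at most $K_T$ nodes $t\le T$. Summing over $t$ proves the second claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:limit}}\label{sec:limit}

We first show that the cores of any given size have finite total weight. We then estimate the terms in Proposition~\ref{prop:decomp}. The assumption $\alpha\le1$ is not needed until Lemma~\ref{lem:first}.

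\begin{lemma}\label{lem:mindeg}
Let $U$ be a fixed set of $k$ nodes. Let $P_d(U)$ be the conditional probability, given $\psi$, that every node of $U$ has at least $d$ distinct neighbors in $U$. Then
\[
\|P_d(U)\|_2\le C_k\prod_{v\in U}v^{-d\chi}.
\]
\end{lemma}

\begin{proof}
This is a variant of Lemma 1 of \cite{GS}. Let $F$ be a simple graph on $U$ with minimum degree at least $d$. By (U2), the conditional probability given $\psi$ that all edges of $F$ are present is at most $\prod m\pi_{u,v-1}$, where the product runs over the edges $\{u<v\}$ of $F$. By H\"older's inequality, \eqref{eq:fixedp} and $\chi<1/2$, the $L^2$ norm of this product is at most
\[
C_k\prod_{\{u<v\}\in F}u^{\chi-1}v^{-\chi}\le C_k\prod_{\{u<v\}\in F}(uv)^{-\chi}\le C_k\prod_{v\in U}v^{-d\chi}.
\]
Now sum over the at most $2^{k^2}$ choices of $F$.
\end{proof}

Let $\mathcal C_k$ be the family of cores with $k$ nodes, and put
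\[
Y_k=\sum_{A\in\mathcal C_k}\xi_A,\qquad V_{k,n}=\sum_{A\in\mathcal C_k,\ A\subseteq[n]}\pi_{A,n}.
\]

\begin{lemma}\label{lem:cores}
For all $k$, $p$ and $n$,
\[
\|Y_k\|_p<\infty,\qquad \|V_{k,n}\|_p\le C_{k,p}\,n^{-k\chi},\qquad E\sum_{A\in\mathcal C_k,\ A\not\subseteq[n]}\xi_A\le C_k\,n^{-\chi}.
\]
In particular, $W\le\lambda Y_{2q}$ has finite moments of all orders.
\end{lemma}

\begin{proof}
Fix $k$-sets $A_1,\dots,A_p$ with union $U$. If all of them are cores, then so is $U$. The $\xi_v$ are functions of $\psi$. Conditioning on $\psi$ and using H\"older's inequality, Lemma~\ref{lem:mindeg} and \eqref{eq:fixedp}, we obtain
\begin{equation}\label{eq:tuple}
E\prod_{i=1}^p\one[A_i\in\mathcal C_k]\,\xi_{A_i}
\le\|P_2(U)\|_2\,\Big\|\prod_{i=1}^p\xi_{A_i}\Big\|_2
\le C_{k,p}\prod_{v\in U}v^{-1-\chi}.
\end{equation}
Each $U$ has at most $kp$ elements and arises from at most $2^{kp^2}$ tuples. Since $\sum_vv^{-1-\chi}<\infty$, summing \eqref{eq:tuple} gives $EY_k^p<\infty$. The case $p=1$ gives the third claim, because $\sum_{v>n}v^{-1-\chi}\le Cn^{-\chi}$.

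For the second claim, $V_{k,n}\Xi_n^k\le Y_k$. The variable $V_{k,n}$ is $\cG_n$-measurable, so it is independent of $\Xi_n$. Thus $\|V_{k,n}\|_p\le\|Y_k\|_p/\|\Xi_n^k\|_p\le C_{k,p}n^{-k\chi}$ by Lemma~\ref{lem:weights}.
\end{proof}

\begin{lemma}\label{lem:BJ}
We have $EB_t\le Ct^{-\alpha-\chi}$ and $\|\sum_{t\le T}J_t\|_p\le C_ph_T$.
\end{lemma}

\begin{proof}
A covered set has at most $m$ nodes, so (U2) gives
\[
E[B_t\mid\cF_{t-1}]\le C\sum_{k=2q+1}^mV_{k,t-1},\qquad E[J_t\mid\cF_{t-1}]\le C\sum_{k=2q}^mV_{k,t-1}.
\]
Lemma~\ref{lem:cores} now gives the first claim, and also $\|E[J_t\mid\cF_{t-1}]\|_p\le C_pt^{-\alpha}$. For the second claim, apply Lemma~\ref{lem:exp} with $y_t=J_t$ and $z_t=(e-1)E[J_t\mid\cF_{t-1}]$, and note that $h_T\ge1$.
\end{proof}

The next lemma identifies the main term. Put $\mu_t=E[I_t\mid\cF_{t-1}]$.

\begin{lemma}\label{lem:intensity}
For $t\ge2$, we have $\|\mu_t\|_2\le Ct^{-\alpha}$ and $E|\mu_t-Wt^{-\alpha}|\le Ct^{-\alpha-\chi}$.
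\end{lemma}

\begin{proof}
Let $n=t-1$ and
\[
V_n=\lambda\sum_{A\in\cS,\ A\subseteq[n]}\pi_{A,n},\qquad W_n=V_n\Xi_n^{2q}=\lambda\sum_{A\in\cS,\ A\subseteq[n]}\xi_A.
\]
Since $V_n\le\lambda V_{2q,n}$, we have $\|V_n\|_2\le Cn^{-\alpha}$. By (U2),
\[
0\le V_n-\mu_t\le CV_n\max_{v\le n}\pi_{v,n}.
\]
This proves the first claim, and shows that
\[
|\mu_t-Wn^{-\alpha}|\le CV_n\max_{v\le n}\pi_{v,n}+V_n\,|1-n^{-\alpha}\Xi_n^{2q}|+n^{-\alpha}(W-W_n).
\]
By \eqref{eq:fixedp} and $\chi<1/2$, we have $E\max_v\pi_{v,n}^2\le\sum_vE\pi_{v,n}^2\le Cn^{-2\chi}$. By the Cauchy--Schwarz inequality and Lemmas~\ref{lem:weights} and~\ref{lem:cores}, the three terms have expectations at most $Cn^{-\alpha-\chi}$, $Cn^{-\alpha-1/2}$ and $Cn^{-\alpha-\chi}$. Replacing $Wn^{-\alpha}$ by $Wt^{-\alpha}$ adds at most $Cn^{-\alpha-1}$.
\end{proof}

\begin{remark}
The constant $EW$ can be approximated by finite expressions. We have $0\le EW-EW_n\le Cn^{-\chi}$ and $EW_n=EV_n\cdot E\Xi_n^{2q}$. The first factor is a finite combination of Beta moments, and the second is given by \eqref{eq:Ximoments}.
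\end{remark}

We now show that the number of distinct spheres covered is much smaller than $h_T$.

\begin{lemma}\label{lem:first}
Suppose $\alpha\le1$ and $\frac{1-(2q-2)\chi}{1-\chi}<r\le1$. Then $EK_T\le C_rh_T^r$.
\end{lemma}

\begin{proof}
Fix a set $A$ of $2q$ nodes, and put $\Lambda_A=\lambda\sum_{\max A<t\le T}\pi_{A,t-1}$. By H\"older's inequality and \eqref{eq:fixedp},
\[
\|\Lambda_A\|_2\le Ch_T\prod_{v\in A}v^{\chi-1}.
\]
Given $\psi$, the probability that $A$ is covered by time $T$ is at most $\min\{1,\Lambda_A\}\le\Lambda_A^r$. This event depends only on edges sent by nodes later than $\max A$, so it is conditionally independent of $\{A\in\cS\}$. The latter event has conditional probability at most $P_{2q-2}(A)$. Therefore
\[
EK_T\le\sum_{|A|=2q}\|P_{2q-2}(A)\|_2\,\|\Lambda_A\|_2^r
\le Ch_T^r\Big(\sum_{v\ge1}v^{-(2q-2)\chi-r(1-\chi)}\Big)^{2q}.
\]
The series converges by the choice of $r$.
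\end{proof}

Positivity of $W$ comes from the abundance of common neighbors, an idea that also underlies the study of the infinite complex in \cite{Siu}.

\begin{lemma}\label{lem:positive}
If $\alpha\le1$, then almost surely $\cS\ne\emptyset$, and hence $W>0$.
\end{lemma}

\begin{proof}
Fix a set $A$ of at most $2q-2$ nodes and a node $w\notin A$. Given $\psi$, the events $\{A\subseteq N(t),\ w\notin N(t)\}$, for $t>\max(A\cup\{w\})$, are independent. Their probabilities are at least
\[
\pi_{A,t-1}(1-\pi_{w,t-1})^m\sim\xi_A\,t^{-|A|\chi},
\]
which is not summable. By the Borel--Cantelli lemma, infinitely many of them occur. Almost surely this holds for all of the countably many pairs $(A,w)$.

Suppose $X[A]$ is isomorphic to $S^{j-1}$ with $0\le j<q$. Choose a node $w$ that covers $A$, and then a node $t>w$ that covers $A$ and is not adjacent to $w$. Then $X[A\cup\{w,t\}]$ is isomorphic to $S^j$. Starting from $A=\emptyset$, we reach a member of $\cS$ in $q$ steps.
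\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Consider the $(\cF_T)$-martingale $M_T=\sum_{t=2}^T(I_t-\mu_t)$. By Proposition~\ref{prop:decomp},
\begin{equation}\label{eq:master}
|\beta_q(X^{(T)})-Wh_T-M_T|\le D_T,
\end{equation}
where
\[
D_T=W+K_T+\sum_{t=2}^T\big(2^{m+1}B_t+|\mu_t-Wt^{-\alpha}|\big).
\]
The sum $\sum_{t\le T}t^{-\alpha-\chi}$ is bounded if $\alpha=1$, and it is $O(T^{\max\{0,1-\alpha-\chi\}}\log T)$ if $\alpha<1$. In both cases it is $O(h_T^r)$ for every $r>\rho$. Lemmas~\ref{lem:cores}--\ref{lem:first} therefore give
\begin{equation}\label{eq:ED}
ED_T\le C_rh_T^r\qquad\text{for every }r>\rho.
\end{equation}

Fix $r>\max\{\rho,1/2\}$. Let $T_j$ be the first $T$ with $h_T\ge2^j$, so that $h_{T_j}\le2^j+1$. Applying \eqref{eq:ED} with an exponent in $(\rho,r)$ shows that $\sum_j2^{-jr}ED_{T_j}<\infty$. Hence $2^{-jr}D_{T_j}\to0$ almost surely. Since $D_T$ is nondecreasing, $D_T=o(h_T^r)$ almost surely.

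Next, $E(I_t-\mu_t)^2\le2^mE\mu_t\le C(h_t-h_{t-1})$, and $\sum_{t\ge2}(h_t-h_{t-1})h_t^{-2r}\le\int_1^\infty x^{-2r}dx<\infty$. So the martingale $\sum_t(I_t-\mu_t)h_t^{-r}$ is bounded in $L^2$ and converges almost surely. By Kronecker's lemma, $M_T=o(h_T^r)$. We conclude that
\begin{equation}\label{eq:rate}
\beta_q(X^{(T)})=Wh_T+o(h_T^r)\quad\text{almost surely.}
\end{equation}
Taking $r<1$ proves the almost sure convergence.

Finally, $\beta_q(X^{(T)})\le2^m\sum_{t\le T}J_t$. By Lemma~\ref{lem:BJ}, the sequence $\beta_q(X^{(T)})/h_T$ is bounded in every $L^p$, so it also converges in every $L^p$. Lemmas~\ref{lem:cores} and~\ref{lem:positive} give $0<W<\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tail}}\label{sec:tail}

In this section $\alpha\le1$, and hence $\chi\le1/4$. The proof of Lemma~\ref{lem:cores} gives a poor dependence on $p$, so we need a different upper bound for $W$. Put
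\[
\xi_*=\sup_v\xi_v,\qquad Z=\sum_{t\ge2}\xi_t\sum_{\{u<v\}\subseteq N(t)}\sqrt{\xi_u\xi_v}.
\]

\begin{lemma}\label{lem:reduce}
We have $W\le C(\xi_*^2+Z)^q$.
\end{lemma}

\begin{proof}
The weight of a cycle in the underlying simple graph of $X$ is the product of $\xi_v$ over its nodes. Let $Z_3$ and $Z_4$ be the total weights of all $3$-cycles and all $4$-cycles. The latest node of a triangle covers the other two, and $\xi_u\xi_v\le\xi_*\sqrt{\xi_u\xi_v}$. Hence $Z_3\le\xi_*Z$.

Write a $4$-cycle in cyclic order as $t,u,w,v$, with $t$ its latest node. Then $t$ covers $\{u,v\}$. If $w$ is earlier than $u$ or $v$, then $w\in N(u)\cup N(v)$, which leaves at most $2m$ choices of $w$. These cycles have total weight at most $2m\xi_*^2Z$. Otherwise $w$ also covers $\{u,v\}$. These cycles have total weight at most
\[
\sum_{u<v}\Big(\sqrt{\xi_u\xi_v}\sum_{t:\ u,v\in N(t)}\xi_t\Big)^2\le Z^2.
\]
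Thus $Z_3\le(\xi_*^2+Z)^{3/2}$ and $Z_4\le C(\xi_*^2+Z)^2$.

Each $A\in\cS$ consists of $q$ non-adjacent pairs. Any two of the pairs span a $4$-cycle, and any three can be split into two disjoint triangles. Choose one partition of $A$ into $q/2$ four-cycles if $q$ is even, or into two triangles and $(q-3)/2$ four-cycles if $q$ is odd. The partition determines $A$. So $\sum_{A\in\cS}\xi_A$ is at most $Z_4^{q/2}$ or $Z_3^2Z_4^{(q-3)/2}$, respectively.
\end{proof}

We estimate $\xi_*$ and $Z$ in $L^p$ by treating the first $p$ nodes together and dividing the others into dyadic blocks. The next lemma handles one block.

\begin{lemma}\label{lem:block}
Let $\eta_t\in[0,1]$ be determined by $\cG_{t-1}$ and $e(t,1),\dots,e(t,m)$. Then, for $n\ge1$,
\[
\Big\|\sum_{n<t\le2n}\psi_t\eta_t\Big\|_p\le\frac{2\kappa}n\Big(p+\sum_{n<t\le2n}\big\|E[\eta_t\mid\cG_{t-1}]\big\|_p\Big).
\]
\end{lemma}

\begin{proof}
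For $0\le x\le t/(2\kappa)$, Lemma~\ref{lem:weights} gives $Ee^{x\psi_t}\le\sum_{k\ge0}(\kappa x/t)^k\le1+2\kappa x/t$. Put $y_t=n\psi_t\eta_t/(2\kappa)$. By (U1) we may integrate out $\psi_t$ first, which gives
\[
E[e^{y_t}\mid\cG_{t-1}]\le1+E[\eta_t\mid\cG_{t-1}]\qquad(t>n).
\]
Now apply Lemma~\ref{lem:exp}.
\end{proof}

\begin{lemma}\label{lem:Q}
Let $Q_n=\sum_{v\le n}\pi_{v,n}^{3/2}$. Then $\|Q_n\|_p\le C(p/n)^{3\chi/2}$ and $\|\xi_*\|_p\le Cp^\chi$.
\end{lemma}

\begin{proof}
Since $Q_n\le1$, we may assume $n>p$. Let $n_j=2^jp$ and $\mathcal B_j=\{n_j+1,\dots,2n_j\}$ for $j\ge0$. We have $\sum_{v\le p}\pi_{v,n}=R_{p,n}$, and $R_{v,n}$ increases with $v$. Hence
\[
Q_n\le R_{p,n}^{3/2}+\sum_{j:\ n_j<n}R_{\min\{2n_j,n\},n}^{3/2}\Big(\max_{v\in\mathcal B_j}\psi_v\Big)^{1/2}\sum_{v\in\mathcal B_j}\psi_v.
\]
By Lemma~\ref{lem:weights}, the first term has $L^p$ norm at most $C(p/n)^{3\chi/2}$. We bound the three factors of the $j$th summand in $L^{3p}$.
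\begin{itemize}
\item The first factor has norm at most $C(n_j/n)^{3\chi/2}$, by Lemma~\ref{lem:weights} with exponent $5p$.
\item Let $\ell=2p+j$, so that $n_j\le2^\ell$. Bounding the $\ell$th power of a maximum by a sum gives
\[
\Big\|\max_{v\in\mathcal B_j}\psi_v\Big\|_\ell\le n_j^{1/\ell}\,\frac{\kappa\ell}{n_j}\le C(j+2)2^{-j}.
\]
Since $\ell\ge3p/2$, the second factor has norm at most $C(j+2)^{1/2}2^{-j/2}$.
\item The third factor has norm at most $C$, by Lemma~\ref{lem:block} with $\eta_t=1$.
\end{itemize}
By H\"older's inequality,
\[
\|Q_n\|_p\le C(p/n)^{3\chi/2}\Big(1+\sum_{j\ge0}(j+2)^{1/2}\,2^{j(3\chi-1)/2}\Big).
\]
The series converges because $\chi\le1/4$. Finally, $\xi_v=\lim_nn^\chi\pi_{v,n}$ implies $\xi_*\le\liminf_nn^\chi Q_n^{2/3}$. Fatou's lemma gives $\|\xi_*\|_p\le\liminf_nn^\chi\|Q_n\|_p^{2/3}\le Cp^\chi$.
\end{proof}

\begin{lemma}\label{lem:Z}
We have $\|Z\|_p\le Cp^{2\chi}$.
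\end{lemma}

\begin{proof}
Define
\[
\eta_t=\binom m2^{-1}\sum_{1\le i<i'\le m}\sqrt{\pi_{e(t,i),t-1}\,\pi_{e(t,i'),t-1}}\in[0,1].
\]
Given $\cG_{t-1}$, the $e(t,i)$ are independent with law $(\pi_{v,t-1})_v$, so $E[\eta_t\mid\cG_{t-1}]=Q_{t-1}^2$. With the blocks of the previous proof, the last part of Lemma~\ref{lem:weights} gives
\[
Z\le C\sum_{t\ge2}\xi_t\,\Xi_{t-1}\,\eta_t\le C\,\Xi_p^2+C\sum_{j\ge0}\Xi_{2n_j}^2\sum_{t\in\mathcal B_j}\psi_t\eta_t.
\]
For $t\in\mathcal B_j$, Lemma~\ref{lem:Q} with exponent $4p$ gives $\|Q_{t-1}^2\|_{2p}\le C2^{-3\chi j}$. By Lemma~\ref{lem:block},
\[
\Big\|\sum_{t\in\mathcal B_j}\psi_t\eta_t\Big\|_{2p}\le C(2^{-j}+2^{-3\chi j}).
\]
Also $\|\Xi_p^2\|_p\le Cp^{2\chi}$ and $\|\Xi_{2n_j}^2\|_{2p}\le C(2^jp)^{2\chi}$. By the Cauchy--Schwarz inequality,
\[
\|Z\|_p\le Cp^{2\chi}\Big(1+\sum_{j\ge0}\big(2^{(2\chi-1)j}+2^{-\chi j}\big)\Big)\le Cp^{2\chi}.\qedhere
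\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Lemmas~\ref{lem:reduce}, \ref{lem:Q} and~\ref{lem:Z} give a constant $C_0$ such that
\[
\|W\|_p\le C\big(\|\xi_*\|_{2qp}^2+\|Z\|_{qp}\big)^q\le C_0p^\alpha.
\]
For the lower bound, keep only the term $A=[2q]$ in \eqref{eq:W}:
\[
W\ge\big(\one[[2q]\in\cS]\,\pi_{[2q],2q}\big)\,\Xi_{2q}^{2q}.
\]
The first factor is $\cG_{2q}$-measurable, so it is independent of the second. It has positive mean by (U3). Hence $\|W\|_p\ge c\|\Xi_{2q}\|_{2qp}^{2q}\ge c_0p^\alpha$ for some $c_0>0$, by Lemma~\ref{lem:weights}.

Let $x$ be large. With $p=\lfloor(x/(eC_0))^{1/\alpha}\rfloor$, Markov's inequality gives $P(W>x)\le e^{-p}$. With $p=\lceil(2x/c_0)^{1/\alpha}\rceil$, we have $x\le\|W\|_p/2$, and the Paley--Zygmund inequality gives
\[
P(W>x)\ge P(W^p>2^{-p}EW^p)\ge\frac14\left(\frac{\|W\|_p}{\|W\|_{2p}}\right)^{2p}\ge\frac14\left(\frac{c_0}{2^\alpha C_0}\right)^{2p}.
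\]
These are the two tail bounds.
\end{proof}

\section{Proof of Theorem~\ref{thm:fluct}}\label{sec:fluct}

The first part is \eqref{eq:rate}. For the second, apply \eqref{eq:ED} with $\rho<r<1/2$ to get $D_T/\sqrt{h_T}\to0$ in $L^1$. By \eqref{eq:master} and $W>0$, it suffices to show that $(W,M_T/\sqrt{h_T})$ converges in distribution to $(W,\sqrt W\mathcal N)$.

We use the following case of the stable martingale central limit theorem (Theorem 3.2 and Corollary 3.1 of \cite{HH}). Suppose a centered martingale $M_T$ has uniformly bounded increments, $h_T\to\infty$, and its predictable quadratic variation satisfies $\langle M\rangle_T/h_T\to W<\infty$ in probability. Then $M_T/\sqrt{h_T}$ converges stably to $\sqrt W\mathcal N$, where $\mathcal N$ is an independent standard normal variable. In particular, the convergence holds jointly with $W$.

Our increments are bounded by $2^m$, and
\[
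\langle M\rangle_T=\sum_{t=2}^T\big(\mu_t+E[I_t^2-I_t\mid\cF_{t-1}]-\mu_t^2\big).
\]
We have $0\le I_t^2-I_t\le4^mB_t$ and $E\mu_t^2\le Ct^{-2\alpha}\le Ct^{-\alpha-\chi}$. By Lemmas~\ref{lem:BJ} and~\ref{lem:intensity},
\[
E|\langle M\rangle_T-Wh_T|\le C\sum_{t=1}^Tt^{-\alpha-\chi}=o(h_T).
\]
This verifies the hypothesis and completes the proof.\qed

\section{Proof of Proposition~\ref{prop:bounded}}\label{sec:bounded}

Since $\alpha>1$, the sequence $h_T$ is bounded. By Lemma~\ref{lem:BJ}, the integer-valued variable $\sum_{t\ge2}J_t$ lies in every $L^p$. As $|\Delta_t|\le2^mJ_t$, the Betti number is eventually constant and converges in every $L^p$. It remains to show that the limit is nonzero with positive probability.

For $n\ge2q+2$, let $\mathcal E_n$ be the event that $X^{(2q+2)}$ is isomorphic to $S^q$ and $J_t=0$ for all $t>n$. By (U3) and the finiteness of $\sum_tJ_t$, some $\mathcal E_n$ has positive probability. Fix such an $n$.

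Modify the graph by replacing $e(t,i)$ with $e(t,1)$ for all $i\in[m]$ and $2q+2<t\le n$. This only deletes adjacencies, so it creates no new cores and no new covered sets. Each modified node now covers a single node. Hence the modified graph lies in $\mathcal E_{2q+2}$ whenever the original graph lies in $\mathcal E_n$.

Given $\psi$, the variables $e(t,i)$ are independent and take each value in $[t-1]$ with positive probability. The modification acts on a fixed finite set of them. So the law of the modified graph is absolutely continuous with respect to the original law, and $P(\mathcal E_{2q+2})>0$. On this event, $\beta_q(X^{(T)})=1$ for all $T\ge2q+2$.\qed

\section{Future Directions}\label{sec:future}

Theorem~\ref{thm:tail} leaves open whether $x^{-1/\alpha}\log P(W>x)$ converges. We also do not have a closed form for $EW$.

We have not determined the second-order behavior when $\rho\ge1/2$, which includes every case with $q=2$. The two entries in $\rho$ come from the first node to cover each sphere and from the error terms of order $t^{-\alpha-\chi}$. We expect that such terms can exceed the Gaussian fluctuations, but we have only proved upper bounds for them.

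Finally, Proposition~\ref{prop:decomp} holds for any growing graph in which each new node has at most $m$ earlier neighbors. It may therefore be useful for attachment models that have no urn representation.

\end{document}
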